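# The Capacity of Large MIMO Cellular Networks Grows Logarithmically with the Backhaul

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, to within an additive constant, the downlink capacity per cell of a large MIMO cellular network whose base stations cooperate over a wired backhaul. The links have path loss exponent $\alpha>2$ and quasi-static Rayleigh fading, and all channels are known everywhere. The backhaul is charged by rate times distance, and its topology and protocol are arbitrary. With transmit power $P$, backhaul load $T$ per cell and $\mu$ spatial dimensions per cell, the capacity per cell is
$$\mu\min\{\log P,\ (\alpha-2)\log(1+T)\}+O(1).$$
The backhaul must therefore grow exponentially with the spectral efficiency, whereas in partially connected models linear growth is enough. The upper bound covers all codes, including lattice codes and interference alignment of any block length. The lower bound is attained by two-layer precoding with a hierarchical computation of the interference.

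## I. Introduction

Interference alignment (IA) and base station cooperation both promise rates that grow like $\log P$ in the presence of interference. IA gives every user half a degree of freedom (DoF) in an interference channel of any fixed size [1], [2]. The DoF of symmetric MIMO cellular networks are known for many antenna configurations [3], [4]. Large networks are usually studied by deleting weak links. Ruan, Lau and Rao [5] showed that linear IA then achieves a total DoF proportional to the number of cells. Cooperation with limited backhaul has been analyzed in similar partially connected models [6]–[8], where a backhaul of order $\log P$ buys a constant number of DoF per cell.

Deleting weak links is justified in [5] by comparing each of them with the noise. But the number of links above the noise grows with $P$, and links that are separately negligible need not be negligible together. Lozano, Heath and Andrews [9], the work closest to ours, asked whether the small gains of cooperation in practice come from limited backhaul or from a fundamental limit. They showed that the spectral efficiency saturates when time-varying channels must be learned. Their argument rests on channel uncertainty and does not apply to known, static channels. Limits on IA with known channels were proved for restricted classes of schemes in [10], [11].

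This leaves a basic question. If every link is kept and every channel is known, what rate can a large network deliver for a given backhaul? There are three difficulties.

- **Challenges due to structured codes.** Interference cannot be assumed Gaussian, since alignment is designed to make it otherwise. Any comparison with Gaussian noise must hold uniformly in the block length.
- **Challenges due to cooperation.** The backhaul correlates the transmitted signals, and a message may be sent from anywhere. The bound must have the exact dependence on the number of antennas that cooperate.
- **Challenges in precoder design.** Central processing moves all the data across a whole cluster, which costs more than the upper bound allows.

We resolve these and obtain the capacity to within a constant (Theorem V.1). Section III gives the scheme and Section IV the converse. Charging by rate times distance follows Gupta and Kumar [12]. The length scale $P^{1/(\alpha-2)}$ also appears in the ad hoc scaling laws of [13].

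*Notation.* Logarithms are natural and information is measured in nats. The letters $c,C$ denote positive constants that depend only on the parameters $\alpha,\kappa,M,N$ defined below, and may change from line to line. We write $|\cdot|$ for the Euclidean or Frobenius norm, or for cardinality, and $\|\cdot\|$ for the operator norm. The symbol $\preceq$ is the semidefinite order.

## II. System Model and Problem Formulation

### A. MIMO Cellular Networks

There are $G$ cells, indexed by $\{1,\dots,\sqrt G\}^2$. Each has a base station (BS) with $M$ antennas and $K$ users with $N^r$ antennas each. Put $N=KN^r$ and $\mu=\min(M,N)$. The signals received by the users of cell $g$, stacked, are
$$y_g=\sum_i H_{gi}x_i+z_g,\qquad z_g\sim\mathcal{CN}(0,I_N).$$
Each BS has average power at most $P$. Each user decodes from its own antennas.

**Assumption II.1 (Path Loss and Quasi-Static Fading).** The matrices $H_{gi}$ are independent, zero-mean and circularly symmetric Gaussian. For some $\alpha>2$ and $\kappa\ge1$,
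$$\kappa^{-1}(1+|g-i|)^{-\alpha}I\preceq \mathrm{Cov}(\mathrm{vec}\,H_{gi})\preceq\kappa(1+|g-i|)^{-\alpha}I .$$
They are drawn once, stay fixed, and are known to all nodes.

This allows unequal path losses within a cell. It also includes the two-sided correlation model used in [5] when the correlation matrices are well conditioned.

### B. Backhaul Cooperation

**Definition II.1 (Cooperation Scheme).** For each channel realization, a code of length $n$ consists of the following.

- A finite set of nodes in $[1,\sqrt G]^2$, which includes the BSs.
- Independent uniform messages for the users. Each may be split into independent parts, and each part is given to one node of the designer's choice.
- A schedule with any number of rounds. In each round one node sends another a string of prescribed length, computed from what it knows.
- Encoders by which each BS computes its $n$ channel inputs from what it knows at the end.

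Common and private randomness are allowed. The *load* is the sum over rounds of string length times distance, divided by $n$. A *scheme* assigns to each realization a sequence of codes with fixed rates and vanishing error probability. Its load is the limit superior of their loads.

**Remark II.1 (Architectures Covered).** The definition includes BS conferencing, overlapping cooperation clusters, central processors with quantized fronthaul, and arbitrary cell association. Coordinated beamforming and IA have load zero.

**Problem II.1 (Capacity per Cell).** Find $\mathcal C_G(P,T)$, the supremum of $\mathbb E[\text{sum rate}]/G$ over schemes with $\mathbb E[\text{load}]/G\le T$. The expectations are over the channel.

We call the network *large* if $P\ge1$ and $G\ge P^{2/(\alpha-2)}$, and assume this throughout.

## III. Precoding with Limited Backhaul

### A. The Challenge for Central Processing

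The interference from beyond distance $d\ge 1$ has relative power of order
$$\sum_{i:\,|g-i|\ge d}(1+|g-i|)^{-\alpha}\le Cd^{2-\alpha}.\tag{1}$$
A cluster of side $r$ can therefore aim at $\mu(\alpha-2)\log r$ nats per cell. Moving all the data to its center costs $r\log r$ per cell. To reduce this to $r$, we send only coarse descriptions over long distances.

### B. Two-Layer Hierarchical Precoding

Let $r\ge4$ be a power of four with $r\le P^{1/(\alpha-2)}$. Put $\rho=\sqrt r$ and $a=\rho^{1-\alpha/2}$. Partition the plane into nested dyadic squares, and let $Q_t(g)$ be the square of side $t$ containing $g$. Squares of side $\rho$ are called *blocks*. One BS in each nonempty square acts as its processor.

Use $\mu$ transmit and $\mu$ receive antennas per cell. Factor the square channel matrix inside each block as $L\Theta$, with $L$ lower triangular and $\Theta$ unitary. Let $[\cdot]$ reduce real and imaginary parts modulo one to $[-\frac12,\frac12)$. Receive antenna $j$ has two data symbols $w_j,w_j'$, independent and uniform on this square.

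All quantizers use independent subtractive dithers [14]. Their errors are then independent of their inputs. A variable with second moment $v$ is conveyed with error variance $\eta$ at rate $\log(1+v/\eta)+C$.

**Algorithm 1 (Two-Layer Hierarchical Precoding).**

- **Step 1, Coarse layer.** Each block processor collects the messages of its block and computes
$$u_j=\Big[w_j-L_{jj}^{-1}\sum_{l<j}L_{jl}u_l\Big],\qquad x^c=\Theta^Hu .$$
- **Step 2, Interference estimation.** For $t=2\rho,4\rho,\dots,r$, the block processors send $x^c$ to the processor of their square of side $t$, with error variance $(t/r)^{\alpha-1}$. For each antenna $j$ of each cell $g$ in that square, this processor estimates the coarse interference from $Q_t(g)\setminus Q_{t/2}(g)$. It returns the estimate with error variance $r^{2-\alpha}t/r$. Let $\hat s_j$ be the sum of the returned values over $t$.
- **Step 3, Fine layer.** Each block processor computes
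$$u_j'=\Big[w_j'-\frac{(Lu)_j+\hat s_j}{aL_{jj}}-L_{jj}^{-1}\sum_{l<j}L_{jl}u_l'\Big],\qquad x^f=a\Theta^Hu' .$$
- **Step 4, Transmission.** The block processor sends $x^c+x^f$ to the BSs with error variance $r^{2-\alpha}$. They transmit the result, scaled by $\sqrt{P/(2\mu)}$.

Each layer is Tomlinson–Harashima precoding [15], in the triangular form of [16]. Step 2 follows the idea of hierarchical summation of long-range forces [17].

**Theorem III.1 (Performance of Algorithm 1).** Algorithm 1 has expected load at most $Cr$ per cell and expected rate at least $\mu(\alpha-2)\log r-C$ per cell. This holds even if every message starts at the BS of its own cell.

The proof is in Appendix A.

## IV. An Upper Bound for All Cooperation Schemes

### A. Problem Decomposition

The converse has three stages.

1. Cut the network into blocks of side $\rho\approx 1+T$ and reveal the backhaul traffic between blocks. This costs $O(1)$ per cell and makes the blocks independent.
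2. Repeatedly halve the size of the network while lowering its SNR. The losses are summable.
3. Bound the rate of an isolated block at the final SNR, which is $\rho^{\alpha-2}$.

Stage 2 is the main one. Distant blocks are separately weak but jointly strong. We show that their sum hides a Gaussian noise whose covariance over time matches that of the transmitted signals. Adding this noise and whitening lowers the SNR. Whitening over time commutes with the channel because the channel is static.

From now on, complex vectors are treated as real vectors. A complex matrix acts on an $n$-symbol signal one symbol at a time. Transposes, traces and covariances refer to this real representation, but $|F|$ remains the norm of the one-symbol complex matrix $F$. We write $\mathrm{Cov}(X|U)$ for the conditional covariance *averaged over* $U$. All signals have finite second moments.

### B. Smoothing by Weak Interference

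Let $Z$ be standard Gaussian and independent of $(S,U)$. The *score* and *Fisher matrix* of $S+Z$ given $U$ are
$$\psi=\mathbb E[Z\,|\,S+Z,U],\qquad J=\mathbb E[\psi\psi^T]=\mathbb E[\psi Z^T]\preceq I .$$
We use two standard facts. First, adding an independent signal, with its own side information, can only decrease $J$, by the tower property. Second, this monotonicity and de Bruijn's identity [18] give, for independent $Z'\sim\mathcal N(0,\Sigma)$,
$$h(S+Z+Z'|U)-h(S+Z|U)\le\tfrac12\mathrm{tr}(J\Sigma).\tag{2}$$

**Lemma IV.1 (Coupling Inequality).** Given $U$, let $S$, $S'$ and the pair $(V,Z)$ be independent, with $Z$ standard Gaussian. Suppose that $S$ and $S'$ each contain an independent nondegenerate Gaussian summand. Then the score $\psi$ of $S+Z$ satisfies
$$\mathbb E\langle\psi,V\rangle\le\tfrac12\mathbb E|V|^2+I(V;V+S'|U)+I(S';S+S'|U).$$

Here $V$ and $Z$ may be coupled in any way. For $0<\Delta\le1$ and independent standard Gaussian $Z'$, define
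$$B(X|U)=\frac1\Delta\int_0^\Delta\mathrm{Cov}(X\,|\,U,\sqrt tX+Z')\,dt .$$

**Lemma IV.2 (Fisher Information of Many Weak Signals).** Let $m\ge2$ be an integer and $1\le b\le m^{1/3}$. Let $(X_k,U_k)$ be at most $m^2$ independent pairs with $\mathrm{Cov}(X_k|U_k)\preceq I$. Let $F_k$ be complex matrices with $N$ rows and $|F_k|\le b$, and let $cm^{-1/2}\le\varepsilon_k\le m^{-1/3}$. Let $J$ be the Fisher matrix of $\sum_k\varepsilon_kF_kX_k+Z_0+Z$ given all the $U_k$, where $Z_0,Z$ are independent standard Gaussians. Then
$$\frac1{m^2}\sum_k\mathrm{tr}\big(JF_kB(X_k|U_k)F_k^T\big)\le Cn\,b^3\Delta^{-1/2}m^{-1/6}.$$

Both lemmas are proved in Appendix B. The constant depends neither on $n$ nor on the number of transmit antennas.

**Remark IV.1 (Origin of the Ideas).** Lemma IV.1 combines an argument of the type used for Ruzsa's entropy triangle inequality [19] with the regularity of Gaussian-smoothed densities, which Polyanskiy and Wu [20] applied to interference channels. Lemma IV.2 couples a signal with its innovations process, in the spirit of the martingale embeddings of Eldan, Mikulincer and Zhai [21].

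### C. Averaging over the Fading

Fix an integer $\rho\ge1$ and a partition of the cells into $\rho\times\rho$ blocks. Let $H_{gk}$ be the $N\times M\rho^2$ channel from block $k$ to cell $g$, and let $D_{gk}$ be the distance from $g$ to the nearest cell of block $k$. Put
$$\theta=\frac1{3\alpha},\qquad\beta=\frac1{20\alpha}.$$

Let $Q$ be a square of $m\times m$ blocks. A pair $(g,k)$ in $Q$ is *far* if $D_{gk}\ge\rho m^{1-\theta}$. For a far pair put $F_{gk}=D_{gk}^{\alpha/2}H_{gk}/\rho$. Its covariance lies between $c\rho^{-2}I$ and $C\rho^{-2}I$. In particular, every moment of $|F_{gk}|$ is bounded uniformly in $\rho$.

For a matrix $0\preceq B\preceq I$ on the signal space of a block, let $B_l$ be its $2n\times2n$ diagonal block for antenna $l$. Let $\mathsf i$ denote multiplication by $\sqrt{-1}$, and define
$$\Gamma(B)=\frac1{2M\rho^2}\sum_l\big(B_l+\mathsf iB_l\mathsf i^T\big).$$
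This matrix acts on the time index, commutes with $\mathsf i$, and satisfies $0\preceq\Gamma(B)\preceq I$.

**Lemma IV.3 (Uniform Averaging).** There is a function $\Xi$ of the channel, with $\mathbb E\Xi\le Cm^{-1/2}$, such that for all $n$ and all matrices $0\preceq J_g,B_k\preceq I$,
$$\sum_{\rm far}\mathrm{tr}\big(J_g(I_N\otimes\Gamma(B_k))\big)\le C\sum_{\rm far}\mathrm{tr}\big(J_gF_{gk}B_kF_{gk}^T\big)+Cnm^2|Q|\,\Xi .$$

The matrices $J_g,B_k$ may depend on the channel. The estimate is akin to those for random quantum expanders [22], and is proved in Appendix C.

### D. Halving the Network

Consider a square array of at most $64G$ cells that obeys Assumption II.1 and has a power of two blocks per side. For a power of two $m$, divide it into squares of $m\times m$ blocks.

**Definition IV.1 ($m$-Configuration).** An $m$-configuration consists of one triple $((W_{gk})_g,X_k,U_k)$ for each block $k$. The triples are independent, the $W_{gk}$ take finitely many values, and $\mathrm{Cov}(X_k|U_k)\preceq I$. Write $W_g=(W_{gk})_k$, $W=(W_g)_g$ and $U=(U_k)_k$. The outputs and the *value* are
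$$Y_g=\sqrt{s_m}\sum_{k\text{ in the square of }g}H_{gk}X_k+Z_g,\qquad \Phi=\sum_gI(W_g;Y_g|U),$$
where $s_m=m(m\rho)^{\alpha-2}$ and $Z_g\sim\mathcal N(0,2I)$ is independent noise.

**Lemma IV.4 (Halving).** For $m\ge2$, every $m$-configuration yields an $(m/2)$-configuration with the same $W$, with side information $U^+$ that contains $U$, and with value $\Phi^+$, such that
$$\Phi\le\Phi^++C\sum_gI(W_g;U^+|U)+ne_m,\qquad I(W;U^+|U)\le CnGm^{-\beta}.$$
Here $e_m$ depends only on the channel and the partition, and $\mathbb Ee_m\le CGm^{-\beta}$. An antenna that is silent remains silent.

**Theorem IV.1 (Upper Bound).** In a large network,
$$\mathcal C_G(P,T)\le\mu\min\{\log P,(\alpha-2)\log(1+T)\}+C .$$

The proofs are in Appendices D and E.

## V. Performance Analysis

**Theorem V.1 (Capacity to Within a Constant Gap).** Under Assumption II.1 there is $C=C(\alpha,\kappa,M,N)$ such that, for all $P\ge1$, $T\ge0$ and $G\ge P^{2/(\alpha-2)}$,
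$$\Big|\,\mathcal C_G(P,T)-\mu\min\{\log P,\ (\alpha-2)\log(1+T)\}\Big|\le C .$$

*Proof.* The upper bound is Theorem IV.1. For the lower bound, apply Theorem III.1 with the largest $r$ that is admissible and whose load bound is at most $T$. Then $r\ge c\min\{P^{1/(\alpha-2)},1+T\}$. If there is no such $r$, this minimum is bounded and the claim is trivial. ∎

**Remark V.1 (The Cost of Spectral Efficiency).** For $C\le R\le\mu\log P-C$, the least load that supports $R$ nats per cell is of exact order $e^{R/(\mu(\alpha-2))}$. Coming within a constant of full cooperation takes a load of order $P^{1/(\alpha-2)}$, which is $\sqrt P$ when $\alpha=4$.

**Remark V.2 (Comparison with Partially Connected Models).** Suppose links longer than a fixed distance $D$ are deleted. Switching off the cells near the edges of clusters of side $r$ decouples the clusters. Zero forcing then gives $(1-O(D/r))\mu$ DoF per cell at load $O(r\log P)$. With all links kept and $G\to\infty$ first, a load $P^\tau$ gives exactly $\mu\min\{1,(\alpha-2)\tau\}$ DoF per cell, and a load $O(\log P)$ gives none. The DoF of a truncated model thus do not describe the high-SNR behavior of a large network.

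**Remark V.3 (Scope).** Quasi-static fading is essential. With unlimited independent fading states, ergodic alignment [23] gives positive DoF per cell without backhaul. We do not treat rank-deficient correlation, output feedback or over-the-air relaying. The constant is not optimized.

## Appendices

### A. Proof of Theorem III.1

Draw the sequences $w_j,w_j'$ from independent random codebooks. For a fixed channel, the system is then memoryless over time. The $u_j,u_j'$ are independent and uniform, because each is a fresh uniform symbol shifted modulo one by earlier variables. So $x^c$, $x^f$ and the quantization errors are white and mutually uncorrelated. Each antenna has power at most $2$ before scaling, and the power constraint holds.

Divide the outputs by $\sqrt{P/(2\mu)}$. The thermal noise then has variance at most $Cr^{2-\alpha}$. Put
$$e_j=y_j-(Lu)_j,\qquad e_j'=e_j-\hat s_j-a(Lu')_j,$$
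and let $\sigma_j^2,\sigma_j'^2$ be their second moments for the given channel. By construction,
$$[y_j/L_{jj}]=[w_j+e_j/L_{jj}],\qquad[y_j/(aL_{jj})]=[w_j'+e_j'/(aL_{jj})].$$
Since $h(w_j)=0$ and reduction modulo one does not increase modulus, the Gaussian entropy bound gives
$$I(w_j;y_j)\ge\log\frac{|L_{jj}|^2}{\pi e\,\sigma_j^2},\qquad I(w_j';y_j)\ge\log\frac{a^2|L_{jj}|^2}{\pi e\,\sigma_j'^2}.\tag{3}$$
We use the positive parts of these bounds as rates. The quantization error of Step 4 alone gives $\sigma_j^2,\sigma_j'^2\ge r^{2-\alpha}|L_{jj}|^2$, so each rate is at most $C\log r$.

*The gains.* The channel of a block is the sum of a diagonal matrix with independent $\mathcal{CN}(0,1/\kappa)$ entries $\zeta_j$ and an independent matrix. Its determinant is affine in each $\zeta_j$, with a principal minor as the coefficient. By circular symmetry, $\mathbb E\log|p\zeta+q|\ge\mathbb E\log|p\zeta|$ for fixed $p,q$. Induction on the size shows that the average over $j$ of $\mathbb E\log|L_{jj}|^2$ is at least $-C$.

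*The noise.* Let $d_t$ be the distance from the cell $g$ of antenna $j$ to the nearest lattice point outside $Q_t(g)$. By (1),
$$\mathbb E\sigma_j^2\le C\rho^{2-\alpha}(\rho/d_\rho)^{\alpha-2},$$
$$\mathbb E\sigma_j'^2\le Cr^{2-\alpha}\Big[(\rho/d_\rho)^{\alpha-2}+(r/d_r)^{\alpha-2}+\sum_t\frac tr\,(t/d_{t/2})^{\alpha-2}\Big].$$
The three terms bound the fine layers of other blocks, the coarse layers outside $Q_r(g)$, and the errors of Step 2. The remaining noise is $O(r^{2-\alpha})$.

At most a fraction $Cx$ of the cells have $d_t\le xt$. Hence $(t/d_t)^{1/2}$ has bounded average over the cells. Put $\lambda=\min\{1,1/(2\alpha-4)\}$. Using $\log x\le x^\lambda/\lambda$ and the subadditivity of $x^\lambda$, the logarithm of the bracket has bounded average. So does $\log(\rho/d_\rho)$. By Jensen's inequality and $a^2=\rho^{2-\alpha}$, the two rates in (3) sum on average to at least $(\alpha-2)\log r-C$.

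*The load.* Steps 1 and 4 move $O(\log r)$ nats per cell over distance $O(\rho)$. In Step 2, the upward messages have rate $O(1+\log(r/t))$. Each returned estimate has expected second moment at most $Cd_{t/2}^{2-\alpha}$, so its average rate is also $O(1+\log(r/t))$. The total per cell is at most
$$C\rho\log r+C\sum_tt\,\big(1+\log(r/t)\big)\le Cr .$$
Block source coding makes all strings of fixed length, with vanishing failure probability. ∎

### B. Proofs of Lemmas IV.1 and IV.2

*Lemma IV.1.* Condition on $U$ throughout, and let $p$ be the density of $S+Z$. By Jensen's inequality,
$$\frac{p(y-v)}{p(y)}=\mathbb E\big[e^{\langle Z,v\rangle-|v|^2/2}\,\big|\,S+Z=y\big]\ge e^{\langle\psi(y),v\rangle-|v|^2/2}.$$
Entropy is at most cross-entropy, so
$$h(S+Z-V)\le h(S+Z)-\mathbb E\langle\psi,V\rangle+\tfrac12\mathbb E|V|^2.\tag{4}$$
The vectors $S+Z-V$ and $S'+V$ are independent given $(V,Z)$, and their sum is $S+S'+Z$. Therefore
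$$I(Z;S+S'+Z)\le h(S+Z-V)-h(S)+I(V;V+S').$$
The left side is at least $h(S+Z)-h(S+S')$. Combining this with (4) proves the lemma. ∎

*Lemma IV.2.* Subtract conditional means, so that $\mathbb E[X_k|U_k]=0$. Put $V_k=\varepsilon_kF_kX_k$ and $B_k=B(X_k|U_k)$. Then $\mathbb E|V_k|^2\le2n\varepsilon_k^2b^2\le2n$.

Divide the indices into at most $m$ groups of size at most $m$. For a given $k$, let $S$ be $Z_0$ plus the sum of the $V_l$ outside the group of $k$. Let $S'$ be an independent $\mathcal N(0,I/m)$ vector plus the sum of the other $V_l$ in that group. Define
$$\Omega_k=I(V_k;V_k+S'|U)+I(S';S+S'|U).$$

We first bound $\sum_k\Omega_k$. For independent inputs, the sum of the individual informations is at most the joint information. So the first terms of one group sum to at most $Nn\log(1+m^3)$. The second term is at most $Nn/m$ plus the information that $\sum_lV_l+Z_0$ gives about the signals of the group of $k$. These informations sum over the groups to at most $Nn\log(1+m^2)$. Hence
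$$\sum_k\Omega_k\le Cnm\log m.\tag{5}$$

Next we couple $V_k$ with $Z$. Observe $\xi_t=tX_k+\omega_t$, where $\omega$ is an independent standard Brownian motion. Let $\hat X_t$ be the conditional mean of $X_k$ given $U_k$ and the observations up to time $t$. By the innovations theorem [24], $\xi_t-\int_0^t\hat X_{t'}dt'$ is a Brownian motion in this filtration. Thus
$$\nu=\Delta^{-1/2}\Big(\xi_\Delta-\int_0^\Delta\hat X_t\,dt\Big)$$
is standard Gaussian and independent of $U_k$. Since $\xi_t$ is a sufficient statistic for the path, direct computation gives $\mathbb E[\nu X_k^T]=\sqrt\Delta\,B_k$.

Put $O=F_k/b$, which is a contraction, and $\gamma=m^{-1/6}$. With fresh standard Gaussians $Z_1,Z_2$, define
$$\zeta=O\nu+(I-OO^T)^{1/2}Z_1,\qquad Z=\gamma\zeta+\sqrt{1-\gamma^2}\,Z_2 .$$
The hypotheses of Lemma IV.1 hold for $V=V_k$.

Let $\psi$ and $J'$ be the score and Fisher matrix of $S+Z$, so that $J'\succeq J$. The score does not involve $U_k$. Put $\varphi(Z)=\mathbb E[\psi|Z]$. This function has mean zero, first Hermite component $J'Z$, and $\mathbb E|\varphi|^2\le2Nn$. Conditioning on $\zeta$ multiplies the Hermite component of degree $q$ by $\gamma^q$. Therefore
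$$\mathbb E[\varphi(Z)|\zeta]=\gamma J'\zeta+R,\qquad\mathbb E|R|^2\le2Nn\gamma^4 .$$
The vector $S$ and its side information are independent of $(Z,V_k)$, and $Z_2$ is independent of $(\zeta,V_k)$. It follows that
$$\mathbb E\langle\psi,V_k\rangle\ge\frac{\gamma\varepsilon_k\sqrt\Delta}{b}\,\mathrm{tr}(JF_kB_kF_k^T)-Cn\gamma^2\varepsilon_kb .$$
Lemma IV.1 now gives
$$\mathrm{tr}(JF_kB_kF_k^T)\le\frac b{\sqrt\Delta}\Big(Cn\gamma b+\frac{n\varepsilon_kb^2}\gamma+\frac{\Omega_k}{\gamma\varepsilon_k}\Big).$$
Sum over $k$, and use (5) and the bounds on $\varepsilon_k$. ∎

### C. Proof of Lemma IV.3

Let $\hat F_{gk}$ be the real $2N\times2M\rho^2$ matrix of $F_{gk}$. Split $J_g$ and $B_k$ into $n\times n$ blocks. Then
$$\mathrm{tr}(J_gF_{gk}B_kF_{gk}^T)=\sum_{p,p',q,q'}\hat F_{gk}^{pq}\hat F_{gk}^{p'q'}\langle J_g^{pp'},B_k^{qq'}\rangle.\tag{6}$$
For fixed $J_g,B_k$, the mean of (6) is at least $c\,\mathrm{tr}(J_g(I_N\otimes\Gamma(B_k)))$. Indeed, $F_{gk}$ is the sum of a matrix with independent $\mathcal{CN}(0,c\rho^{-2})$ entries and an independent centered matrix. The first summand gives this value and the second gives a nonnegative term.

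Let $\mathcal A$ have rows $(g,p,p')$ and columns $(k,q,q')$. Its entries are the centered products $\hat F_{gk}^{pq}\hat F_{gk}^{p'q'}-\mathbb E[\hat F_{gk}^{pq}\hat F_{gk}^{p'q'}]$ for far pairs, and zero otherwise. For all $J_g,B_k$, the sum of (6) over far pairs differs from the sum of the means by at most
$$\|\mathcal A\|\Big(\sum_g|J_g|^2\Big)^{1/2}\Big(\sum_k|B_k|^2\Big)^{1/2}\le Cn|Q|\,\|\mathcal A\| .$$
It remains to show $\mathbb E\|\mathcal A\|^2\le Cm^3$. We can then take $\Xi=\|\mathcal A\|/m^2$.

Split $\mathcal A\mathcal A^T$ into blocks indexed by $(g,g')$. Its block diagonal part has norm at most $Cm^2(1+\max|F_{gk}|^4)$. The chi-square tail bound gives $\Pr(|F_{gk}|^2>C+x)\le e^{-c\rho^2x}$, and there are at most $m^4\rho^2$ pairs. So this norm has mean at most $Cm^2\log^2(2m)$.

For $g\ne g'$, an entry of block $(g,g')$ is a sum over $k$ of independent centered terms. Each term is obtained from a product $\langle f_1,f_1'\rangle\langle f_2,f_2'\rangle$ by centering in each of $F_{gk}$ and $F_{g'k}$. Here $f_1,f_2$ are rows of $\hat F_{gk}$ and $f_1',f_2'$ are rows of $\hat F_{g'k}$. Centering is an orthogonal projection in $L^2$. Given $f'$, the variable $\langle f,f'\rangle$ is Gaussian with variance at most $C|f'|^2/\rho^2$. Hence each term has second moment at most $C\rho^{-4}$.

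The off-diagonal part therefore has expected squared Frobenius norm at most $C(m^2\rho^2)^2m^2\rho^{-4}=Cm^6$. This completes the proof. ∎

### D. Proof of Lemma IV.4

It suffices to treat one square $Q$. Put $s=s_m$ and
$$\Delta=m^{-\beta},\qquad b=m^\beta,\qquad\Lambda=2^\alpha/\Delta .$$
For a far pair, $\sqrt sH_{gk}=\varepsilon_{gk}F_{gk}$ with $\varepsilon_{gk}^2=s\rho^2D_{gk}^{-\alpha}$. Thus $cm^{-1/2}\le\varepsilon_{gk}\le m^{-1/3}$. Call a far pair *weak* if $|F_{gk}|\le b$.

**Step 1: The new configuration.** Put
$$B_k=B(X_k|U_k),\qquad\Gamma=m^{-2\beta}I+\frac1{m^2}\sum_k\Gamma(B_k),\qquad X_k^+=\sqrt\Delta\,(I\otimes\Gamma^{-1/2})X_k .$$
With fresh standard Gaussian noises, let $U_k'=\sqrt\Delta X_k+Z_k'$ and $U_k^+=(U_k,U_k',X_k^++Z_k'')$. Clearly $\mathrm{Cov}(X_k^+|U_k^+)\preceq I$.

Since $\mathrm{Cov}(X_k|U_k,U_k')\preceq B_k\preceq I$, the Gaussian entropy bound shows that the new side information in $Q$ carries at most
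$$\frac\Delta2\sum_k\Big(2M\rho^2n+M\rho^2\,\mathrm{tr}\big(\Gamma^{-1}\Gamma(B_k)\big)\Big)\le2\Delta Mn|Q|$$
nats about $W$, given $U$. This is the second claim of the lemma.

Write $I_{gk}=I(W_{gk};U_k'|U_k)$. Independence of the blocks gives $\sum_kI_{gk}\le I(W_g;U^+|U)$.

**Step 2: The Fisher matrices.** Let $J_g$ be the Fisher matrix of $Y_g$ given $(U,W_g)$, and put $B_{gk}=B(X_k|U_k,W_{gk})\preceq B_k$. The I-MMSE identity [25] states that $I(X;\sqrt\Delta X+Z'|U)=\frac\Delta2\mathrm{tr}\,B(X|U)$. Applying it with and without $W_{gk}$ gives
$$\mathrm{tr}(B_k-B_{gk})=2I_{gk}/\Delta .$$

Apply Lemma IV.2 to the weak pairs of cell $g$, with side information $(U_k,W_{gk})$. The other blocks can only decrease the Fisher matrix. Since $b^3\Delta^{-1/2}m^{-1/6}\le m^{-2\beta}$,
$$\frac1{m^2}\sum_{k\text{ weak}}\mathrm{tr}(J_gF_{gk}B_kF_{gk}^T)\le Cnm^{-2\beta}+\frac{2b^2}{\Delta m^2}\sum_kI_{gk}.$$
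For any other far pair, the trace is at most $2n|F_{gk}|^2$. Each cell has at most $Cm^{2-2\theta}$ blocks that are not far. Lemma IV.3 therefore gives
$$\frac\Lambda2\sum_g\mathrm{tr}\big(J_g(I_N\otimes\Gamma)\big)\le C\sum_gI(W_g;U^+|U)+ne',\tag{7}$$
where
$$e'=Cm^\beta\Big(|Q|(m^{-2\beta}+\Xi)+m^{-2}\sum_{\rm far}|F_{gk}|^2\,1\{|F_{gk}|>b\}\Big).$$
The bounded fourth moments give $\mathbb Ee'\le C|Q|m^{-\beta}$.

**Step 3: Messages from the cell's own quarter.** Let $Q'$ be the quarter of $Q$ that contains $g$. Let $W^{\rm in}$ and $W^{\rm out}$ be the parts of $W_g$ at blocks in $Q'$ and in $Q\setminus Q'$. Then
$$I(W_g;Y_g|U)=I(W^{\rm out};Y_g|U)+I(W^{\rm in};Y_g|U,W^{\rm out}).$$
Add independent noise $\tilde Z\sim\mathcal N(0,\Lambda I_N\otimes\Gamma)$. This cannot decrease $h(Y_g|U,W^{\rm out})$, so (2) bounds the last term by
$$I(W^{\rm in};Y_g+\tilde Z\,|\,U,W^{\rm out})+\frac\Lambda2\mathrm{tr}\big(J_g(I_N\otimes\Gamma)\big).$$

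Now reveal $U^+$, the signals outside $Q'$, and the noise $Z_g$. Multiply what remains by $\sqrt{2/\Lambda}\,(I_N\otimes\Gamma^{-1/2})$. The matrix $\Gamma$ is complex linear and acts only on time, so it commutes with the channel. The result is
$$\sqrt{\frac{2s}{\Lambda\Delta}}\sum_{k\subset Q'}H_{gk}X_k^++\mathcal N(0,2I).$$
Since $2s/(\Lambda\Delta)=s_{m/2}$, this is the output $Y_g^+$ of the new configuration. Hence
$$I(W^{\rm in};Y_g+\tilde Z|U,W^{\rm out})\le I(W_g;U^+|U)+I(W_g;Y_g^+|U^+).\tag{8}$$

**Step 4: Messages from the other quarters.** Expand $I(W^{\rm out};Y_g|U)$ by the chain rule, taking the weak blocks one at a time and then the rest together. In each term, reveal the signals of all other blocks.

A weak block contributes at most $I(W_{gk};\varepsilon_{gk}F_{gk}X_k+Z_g|U_k)$. This is at most $I_{gk}$, because $\varepsilon_{gk}^2b^2\le\Delta$ makes the observation a degraded version of $U_k'$. The rest contribute at most $Nn\log(1+p_g)$, where $p_g$ is the sum of $s|H_{gk}|^2$ over the blocks in $Q\setminus Q'$ that are not weak.

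Far blocks contribute at most $m^2\max_k\mathbb E[|F_{gk}|^2\,1\{|F_{gk}|>b\}]$ to $\mathbb Ep_g$. By a sufficiently high moment bound, this is at most $Cm^{-\beta}$. The other blocks occur only if the distance $d$ from $g$ to the complement of $Q'$ is less than $\rho m^{1-\theta}$. By (1), they then contribute at most $Cm(m\rho/d)^{\alpha-2}$. At most a fraction $Cx$ of the cells have $d\le xm\rho$. Jensen's inequality now gives
$$\frac1{|Q|}\sum_g\mathbb E\log(1+p_g)\le Cm^{-\beta}+Cm^{-\theta}\log(2m)\le Cm^{-\beta}.$$

Add this estimate to (7) and (8), and sum over the squares. ∎

### E. Proof of Theorem IV.1

We first record a bound. Suppose $Y=\sqrt sH'X+Z$ with $Z\sim\mathcal N(0,2I)$ and $\mathrm{Cov}(X|U)\preceq I$. Suppose $H'$ is the channel of the $G$ cells with some links set to zero. It has rank at most $\mu G$, so
$$I(X;Y|U)\le n\mu G\log\Big(1+\frac{s|H|^2}{\mu G}\Big),\qquad\mathbb E|H|^2\le CG.\tag{9}$$

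Let $x$ be the vector of all transmitted signals. Take $X=2x/\sqrt P$ and $U=X+Z'$, and double the outputs. Then $I(X;U)\le2nG$ and $\mathrm{Cov}(X|U)\preceq I$. Fano's inequality and (9) give $\mathcal C_G\le\mu\log P+C$. We may therefore assume $1+T\le P^{1/(\alpha-2)}$, and we put $\rho=\lfloor1+T\rfloor\le\sqrt G$.

**Cutting the backhaul.** Lay a grid of spacing $\rho$ over the plane with a uniformly random shift. Cover the network by $m_0\times m_0$ of its blocks, where $m_0$ is a power of two and $\sqrt G\le m_0\rho\le8\sqrt G$. The added cells are silent, have no messages, and receive independent channels obeying Assumption II.1.

Fix the channel, the shift and a code. Let $\Pi$ consist of the common randomness and all strings sent between different blocks, and let $n\ell$ be the total length of those strings. Then $I(W;\Pi)\le n\ell$. Two nodes at distance $d$ are separated with probability at most $\sqrt2d/\rho$. So the average of $\ell$ over the shift is at most $\sqrt2/\rho$ times the load.

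Given the common randomness, the event that the strings take specified values is an intersection of conditions, each involving the private data of one block. Hence the blocks are independent given $\Pi$.

Let $W_{gk}$ be the message parts for cell $g$ that start in block $k$. Let $X_k$ be $2/\sqrt{s_{m_0}}$ times the signal of block $k$, and let $U_k^0=X_k+Z_k'$. For each value of $\Pi$ this is an $m_0$-configuration. Its outputs are twice the true outputs. Since $s_{m_0}\ge P$, we have $I(W;U^0|\Pi)\le2nG$.

**Halving.** For each value of $\Pi$, apply Lemma IV.4 with $m=m_0,m_0/2,\dots,2$. Let $U^*$ and $Y_g^*$ be the final side information and outputs, and put $e=\sum_me_m$. The series $\sum_mm^{-\beta}$ converges over powers of two. Thus
$$\mathbb Ee\le CG,\qquad I(W;U^*,\Pi)\le n\ell+CnG .$$
The side information is nested, so the information terms in Lemma IV.4 telescope. Fano's inequality bounds the sum rate $R$ by
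$$nR-o(n)\le C\sum_gI(W_g;U^*,\Pi)+\sum_gI(W_g;Y_g^*|U^*,\Pi)+ne .$$

**The isolated blocks.** The $W_g$ are unconditionally independent, so $\sum_gI(W_g;A)\le I(W;A)$ for any $A$. Apply this with $A=(U^*,\Pi)$ and with $A=(Y^*,U^*,\Pi)$, where $Y^*$ collects the final outputs of the true cells. We obtain
$$nR-o(n)\le C\,I(W;U^*,\Pi)+I(W;Y^*|U^*,\Pi)+ne .$$
The final configuration has SNR $s_1=\rho^{\alpha-2}$, and (9) bounds the middle term.

Average over the shift, let $n\to\infty$, and take the expectation over the channel. This gives
$$\mathcal C_G(P,T)\le\mu\log(1+C\rho^{\alpha-2})+\frac{CT}\rho+C\le\mu(\alpha-2)\log(1+T)+C .\qquad∎$$

## References

[1] V. R. Cadambe and S. A. Jafar, "Interference alignment and degrees of freedom of the K-user interference channel," *IEEE Trans. Inf. Theory*, 2008.

[2] A. S. Motahari, S. Oveis-Gharan, M. A. Maddah-Ali and A. K. Khandani, "Real interference alignment: Exploiting the potential of single antenna systems," *IEEE Trans. Inf. Theory*, 2014.

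[3] T. Liu and C. Yang, "Genie tree and degrees of freedom of the symmetric MIMO interfering broadcast channel," arXiv:1309.6727.

[4] G. Sridharan and W. Yu, "Degrees of freedom of MIMO cellular networks: Decomposition and linear beamforming design," arXiv:1312.2681.

[5] L. Ruan, V. K. N. Lau and X. Rao, "Interference alignment for partially connected MIMO cellular networks," arXiv:1202.6091.

[6] O. Simeone, O. Somekh, H. V. Poor and S. Shamai, "Downlink multicell processing with limited-backhaul capacity," *EURASIP J. Adv. Signal Process.*, 2009.

[7] A. El Gamal, V. S. Annapureddy and V. V. Veeravalli, "Interference channels with coordinated multipoint transmission: Degrees of freedom, message assignment, and fractional reuse," *IEEE Trans. Inf. Theory*, 2014.

[8] V. Ntranos, M. A. Maddah-Ali and G. Caire, "Cellular interference alignment," *IEEE Trans. Inf. Theory*, 2015.

[9] A. Lozano, R. W. Heath Jr. and J. G. Andrews, "Fundamental limits of cooperation," *IEEE Trans. Inf. Theory*, 2013; arXiv:1204.0011.

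[10] C. T. Li and A. Özgür, "Channel diversity needed for vector space interference alignment," *IEEE Trans. Inf. Theory*, 2016.

[11] S. Krishnasamy, U. Niesen and P. Gupta, "On the scaling of interference alignment under delay and power constraints," arXiv:1504.03246.

[12] P. Gupta and P. R. Kumar, "The capacity of wireless networks," *IEEE Trans. Inf. Theory*, 2000.

[13] A. Özgür, R. Johari, D. Tse and O. Lévêque, "Information-theoretic operating regimes of large wireless networks," *IEEE Trans. Inf. Theory*, 2010.

[14] R. Zamir and M. Feder, "On universal quantization by randomized uniform/lattice quantizers," *IEEE Trans. Inf. Theory*, 1992.

[15] M. Tomlinson, "New automatic equaliser employing modulo arithmetic," *Electron. Lett.*, 1971; H. Harashima and H. Miyakawa, "Matched-transmission technique for channels with intersymbol interference," *IEEE Trans. Commun.*, 1972.

[16] G. Caire and S. Shamai, "On the achievable throughput of a multiantenna Gaussian broadcast channel," *IEEE Trans. Inf. Theory*, 2003.

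[17] J. Barnes and P. Hut, "A hierarchical O(N log N) force-calculation algorithm," *Nature*, 1986.

[18] D. P. Palomar and S. Verdú, "Gradient of mutual information in linear vector Gaussian channels," *IEEE Trans. Inf. Theory*, 2006.

[19] I. Z. Ruzsa, "Sumsets and entropy," *Random Structures Algorithms*, 2009.

[20] Y. Polyanskiy and Y. Wu, "Wasserstein continuity of entropy and outer bounds for interference channels," *IEEE Trans. Inf. Theory*, 2016.

[21] R. Eldan, D. Mikulincer and A. Zhai, "The CLT in high dimensions: Quantitative bounds via martingale embedding," *Ann. Probab.*, 2020.

[22] M. B. Hastings, "Random unitaries give quantum expanders," *Phys. Rev. A*, 2007.

[23] B. Nazer, M. Gastpar, S. A. Jafar and S. Vishwanath, "Ergodic interference alignment," *IEEE Trans. Inf. Theory*, 2012.

[24] M. Fujisaki, G. Kallianpur and H. Kunita, "Stochastic differential equations for the non linear filtering problem," *Osaka J. Math.*, 1972.

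[25] D. Guo, S. Shamai and S. Verdú, "Mutual information and minimum mean-square error in Gaussian channels," *IEEE Trans. Inf. Theory*, 2005.
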